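\documentclass[twoside]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\snr}{\mathsf{snr}}
\newcommand{\Dof}{\mathsf{DoF}}
\newcommand{\udim}{\overline{d}}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bX}{\mathbf X}
\newcommand{\mc}{\mathcal}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Degrees of Freedom in Overloaded Broadcast Channels with Delayed Channel State Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Maddah-Ali and Tse found the degrees of freedom (DoF) of the broadcast channel with $M$ transmit antennas, $K\leq M$ single-antenna users, and completely outdated channel state information at the transmitter. For $K>M$ their upper and lower bounds are apart by a factor that can be of order $\ln M$. We remove this factor. For all $K\geq M$ we determine $K/\Dof$ to within an additive error of one, and conclude that
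\[
\Dof=\Big(1+O\Big(\frac1{\ln K}\Big)\Big)\frac{MK}{K+M\ln M},
\]
uniformly in $M$. In particular, the DoF tend to $M$ as the number of users grows, so that outdated channel knowledge is asymptotically as good as instantaneous knowledge. The proof rests on the information-dimension approach of Wu, Shamai, and Verd\'u and of Stotz and B\"olcskei, in which an arbitrary input is quantized to integer combinations of monomials in the channel coefficients. We apply this quantizer to signals that have already been sent. The transmitter can then treat a past transmission as if it had gone through a channel of its own choosing. The scheme needs no cooperation among the transmit antennas, extends to multi-antenna receivers, and gives the entire DoF region to within a factor of $1.53$. We do not find the exact DoF for finite $K>M$, but we show that for $M=2$ and $K\geq4$ linear schemes cannot meet the known upper bound.
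\end{abstract}

\section{Introduction}

Maddah-Ali and Tse \cite{MT12} discovered that channel state information at the transmitter (CSIT) is useful even if it arrives so late that it says nothing about the current channel. For a broadcast channel (BC) with $M$ transmit antennas, $K\leq M$ single-antenna receivers, and i.i.d.\ fading, delayed CSIT yields exactly $K/\eta_K$ degrees of freedom (DoF), where $\eta_K=1+\frac12+\dots+\frac1K$. This compares with one DoF without CSIT and $K$ DoF with instantaneous CSIT.

The overloaded case $K>M$, which is the usual situation in a cellular downlink, was left open in \cite{MT12}. The upper bound given there tends to $M$ as $K\to\infty$, whereas the general scheme given there never exceeds $(M-1)/\ln M$, however many users are present. A modified scheme in \cite{MT12} meets the upper bound for $(M,K)=(2,3)$. Later work treats multi-antenna receivers \cite{VV11,AGK11} and distributed transmitters \cite{MJS12,AGK13,KC13,CSG17}. To our knowledge, no known scheme exceeds the order $M/\ln M$, and even for $M=2$ it was not known whether the DoF approach $M$.

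Our tool comes from a different problem. Wu et al.\ \cite{WSV15} and, for vector channels, Stotz and B\"olcskei \cite{SB16} expressed the DoF of constant interference channels through R\'enyi information dimension. Their converse takes an \emph{arbitrary} input and rounds it to a set of integer combinations of monomials in the channel coefficients. For almost all channels the rounding barely changes the entropies of the quantized outputs. Nothing in this step requires the input to have been designed with the channel in mind. A transmitter with delayed CSIT can therefore carry it out after the transmission.

\paragraph*{Contributions}
We show that the upper bound of \cite{MT12} is tight to first order as $K\to\infty$, uniformly in $M$. This settles the scaling of the DoF in the overloaded BC. In particular, delayed CSIT achieves a fraction $1-o(1)$ of the $M$ DoF available with instantaneous CSIT if and only if $K/(M\ln M)\to\infty$. The main technical ingredient is a transport theorem, which replaces the channel seen by a past transmission with almost any other channel, for all receivers at once, at an arbitrarily small cost in information dimension.

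We also approximate the full DoF region and extend the result to X networks and to multi-antenna receivers. The exact DoF for finite $K>M$ remain open. We prove, however, that with two transmit antennas and at least four users, linear schemes stay strictly below the upper bound of \cite{MT12}.

Besides \cite{WSV15,SB16}, we draw on the following ideas. Alignment along monomials is due to Cadambe and Jafar \cite{CJ08} and, in number-theoretic form, to Motahari et al.\ \cite{MGMK14}. Shomorony and Avestimehr \cite{SA14} let relays substitute new values into the monomials, in a network whose sources know the channel in advance. Kang and Choi \cite{KC13}, building on ergodic alignment \cite{NGJV12}, combine past time slots whose channel matrices happen to match, and obtain $2K/(K+2)$ DoF in the $K$-user interference channel. Yao and Jafar \cite{YJ24} use alignment to serve many users with generic linear side information by one short broadcast. The first stage of our scheme is in the spirit of \cite{KC13,YJ24}. The later stages, which turn $p+1$ packets into $p$, are modeled on the phases in \cite{MT12}.

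\paragraph*{Notation}
Matrices are set in boldface. The $k$-th row of $\bA$ is $\bA^{(k)}$, and $(\bA;\bB)$ is $\bA$ stacked on top of $\bB$. We put $[x]_\ell:=2^{-\ell}\lfloor 2^\ell x\rfloor$, and apply $\lfloor\cdot\rfloor$ and $[\cdot]_\ell$ separately to the real and imaginary parts of each entry of a vector. Entropy is $H(\cdot)$, $\log$ has base $2$, and $\eta_0:=0$. For a polynomial $p$, we write $\|p\|$ for the largest absolute value of a coefficient. ``Almost all'' refers to Lebesgue measure.

\section{Setup and Definitions}

In time slot $t$, receiver $k=1,\dots,K$ observes
\begin{equation}
Y_k[t]=\sqrt{\snr}\,\bH^{(k)}[t]X[t]+W_k[t], \label{eq:channel}
\end{equation}
where $X[t]\in\mathbb C^M$ has average power at most one and the $W_k[t]$ are i.i.d.\ $\mc{CN}(0,1)$. The rows of the channel matrices $\bH[t]\in\mathbb C^{K\times M}$ are i.i.d.\ across $k$ and $t$, with an absolutely continuous distribution of finite second moment. Rayleigh fading is the standard example. Messages, fading, and noise are independent.

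The transmitter has one independent message for each receiver. Its input $X[t]$ is a function of the messages and of $\bH[1],\dots,\bH[t-1]$. As in \cite{MT12}, the receivers know all channel matrices by the time they decode.

The DoF region $\mc D(M,K)$ is the closure of the set of non-negative $(d_1,\dots,d_K)$ for which there are achievable rate tuples with $\liminf_{\snr\to\infty}R_k(\snr)/\log\snr\geq d_k$ for all $k$. It is convex by time sharing. The maximum of $d_1+\dots+d_K$ over this region is $\Dof(M,K)$. We will use the following known facts.

\begin{proposition}[\cite{MT12}, see also \cite{VV11}]\label{prop:known}
Every $d\in\mc D(M,K)$ satisfies
\begin{equation}
\sum_{k=1}^K\frac{d_{\sigma(k)}}{\min\{k,M\}}\leq1 \label{eq:outer}
\end{equation}
for all permutations $\sigma$. If $K\leq M$, then $\mc D(M,K)$ contains $(1/\eta_K,\dots,1/\eta_K)$.
\end{proposition}

Averaging \eqref{eq:outer} over $\sigma$ gives, for $K\geq M$,
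\begin{equation}
\Dof(M,K)\leq\frac{MK}{K+M(\eta_M-1)}. \label{eq:upper}
\end{equation}

In a \emph{linear scheme} of length $n$, user $k$ has $m_k$ complex data symbols, and $X[t]$ is a linear function of all data symbols whose coefficients depend measurably on $\bH[1],\dots,\bH[t-1]$. We require that, almost surely, every receiver can solve for its own symbols from its $n$ noiseless observations. The supremum of $(m_1+\dots+m_K)/n$ over these schemes is $\Dof_{\rm lin}(M,K)$.

\section{Conditional Information Dimension}

At high $\snr$, a receiver learns its noiseless observation to a resolution of about $\snr^{-1/2}$. To track what can be inferred at this resolution, we use a conditional form of R\'enyi's information dimension \cite{Ren59}. Our signals depend on the resolution, so we work with sequences $U=(U(\ell))_{\ell\geq1}$ of random vectors of a fixed length. Operations on sequences are termwise. We call $U$ bounded if $\|U(\ell)\|$ is bounded by a deterministic constant independent of $\ell$.

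\begin{definition}
The upper information dimension of $U$ given $V$ is
\[
\udim(U\mid V):=\limsup_{\ell\to\infty}\frac{H\big([U(\ell)]_\ell\,\big|\,[V(\ell)]_\ell\big)}{\ell}.
\]
\end{definition}

\begin{lemma}\label{lem:rules}
The following hold for all sequences $U,V,Z$.
\begin{enumerate}
\item $\udim(U\mid Z)\leq\udim(U\mid V)+\udim(V\mid Z)$.
\item $\udim((U,V)\mid Z)\leq\udim(U\mid Z)+\udim(V\mid Z)$.
\item $\udim(\bA U\mid U)=0$ for every fixed matrix $\bA$.
\item If $V(\ell)=U(\ell)+\beta2^{-\ell}W$, where $\beta>0$ is fixed and $H(\lfloor W\rfloor)<\infty$, then $\udim(U\mid V)=0$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Statements 1) and 2) follow from the corresponding inequalities for conditional entropy. For 3), the image under $\bA$ of a dyadic cube of side $2^{-\ell}$ meets $O(1)$ such cubes. For 4), the pair $([V(\ell)]_\ell,\lfloor W\rfloor)$ confines $U(\ell)$ to a cube of side $(1+\beta)2^{-\ell}$. The conditional entropy is thus at most $H(\lfloor W\rfloor)+O(1)$.
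\end{IEEEproof}

\section{Main Results}

We begin with achievability.

\begin{theorem}\label{thm:ach}
For all $M,K\geq1$, the region $\mc D(M,K)$ contains the point $(d,\dots,d)$ with
\begin{equation}
d=\frac{M}{K+(M-1)(\eta_{M-1}+1)}. \label{eq:ach}
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:main}.
\end{IEEEproof}

To deliver $M$ symbols to each user, the transmitter thus needs one slot per user plus an overhead that does not depend on $K$. This is enough to identify the DoF to first order.

\begin{theorem}[DoF-formula]\label{thm:formula}
For all $K\geq M\geq1$,
\begin{equation}
\left|\frac{K}{\Dof(M,K)}-\frac KM-\eta_M\right|\leq1. \label{eq:formula}
\end{equation}
Consequently, for $K\geq2$ and with an absolute implied constant,
\begin{equation}
\Dof(M,K)=\Big(1+O\Big(\frac1{\ln K}\Big)\Big)\frac{MK}{K+M\ln M}. \label{eq:asymp}
\end{equation}
\end{theorem}
\begin{IEEEproof}
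By \eqref{eq:upper} we have $K/\Dof\geq K/M+\eta_M-1$. Theorem~\ref{thm:ach} gives $K/\Dof\leq1/d\leq K/M+\eta_M+1$. Put $q:=K/M+\ln M$. Since $0\leq\eta_M-\ln M\leq1$, we get $q-1\leq K/\Dof\leq q+2$. Finally, $K/M\geq1+\ln(K/M)$ implies $q\geq1+\ln K$, which proves \eqref{eq:asymp}.
\end{IEEEproof}

The lower bound can also be approached by linear schemes of growing length. Within that class the upper bound \eqref{eq:upper}, which reads $2K/(K+1)$ for $M=2$ and is attained for $K=2,3$ \cite{MT12}, is not tight in general.

\begin{theorem}\label{thm:linear}
With $d$ as in \eqref{eq:ach}, we have $\Dof_{\rm lin}(M,K)\geq Kd$. For every $K\geq4$,
\begin{equation}
\frac{2K}{K+2}\leq\Dof_{\rm lin}(2,K)\leq\frac{2K}{K+1+\frac1{200}}. \label{eq:linear}
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:main}.
\end{IEEEproof}

An idealized example explains why the overhead in Theorem~\ref{thm:ach} is independent of $K$.

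\begin{example}\label{ex:two}
Let $M=2$. In slot $j=1,\dots,K$, send the data vector $X_j\in\mathbb C^2$ of user $j$. Suppose that, for some fixed matrix $\bA$, it turns out that $\bH^{(k)}[j]=\bA^{(k)}$ whenever $k\neq j$. Receiver $k$ has then overheard $\bA^{(k)}X_j$ for all $j\neq k$. Now use two more slots to broadcast the entries of $U=X_1+\dots+X_K$. Receiver $k$ computes
\[
\bA^{(k)}U-\sum_{j\neq k}\bA^{(k)}X_j=\bA^{(k)}X_k.
\]
Together with $\bH^{(k)}[k]X_k$, this generically determines $X_k$. In total, $2K$ symbols have been delivered in $K+2$ slots.
\end{example}

The coincidence assumed in Example~\ref{ex:two} has probability zero. Our next result lets the transmitter create it afterwards.

\begin{theorem}[Transport]\label{thm:transport}
Fix $r$ and $M$. There is a set of matrices in $\mathbb C^{r\times M}$, called regular, which contains almost all matrices and has the following property. For each $\varepsilon\in(0,1)$ there are complex-valued Borel functions $\varphi_\ell(x;\bA,\bB)$ of $x\in\mathbb C$ and $\bA,\bB\in\mathbb C^{r\times M}$ such that:
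\begin{enumerate}
\item $|\varphi_\ell(x;\bA,\bB)|$ is bounded by a constant that depends only on $\bB$ and $\varepsilon$.
\item Let $\bA,\bB$ be regular and let $U$ be a bounded sequence of random vectors in $\mathbb C^M$. Define $V=\Phi(U;\bA,\bB)$ by applying $\varphi_\ell(\cdot\,;\bA,\bB)$ to each entry of $U(\ell)$. Then, for $k=1,\dots,r$,
\begin{align*}
\udim\big(\bA^{(k)}U\mid\bB^{(k)}V\big)&\leq4\varepsilon,\\
\udim\big(\bB^{(k)}V\mid\bA^{(k)}U\big)&\leq4\varepsilon.
\end{align*}
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:transport}.
\end{IEEEproof}

For every receiver, having seen $U$ through $\bA$ is thus essentially the same as having seen $V$ through $\bB$. The distribution of $U$ is arbitrary, so the theorem can be applied repeatedly.

\begin{remark}
The proof of Theorem~\ref{thm:ach} uses only that the matrices $\bH[t]$ are i.i.d.\ with an absolutely continuous distribution, and that the noise is i.i.d.\ with $H(\lfloor W_k[t]\rfloor)<\infty$. The alignment takes place within frames whose length depends on $M$ and $K$, but not on $\snr$ or on the desired accuracy. Any fixed feedback delay can be accommodated by interleaving frames.
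\end{remark}

\section{Implications of the DoF-Formula}

\subsection{Trading users for antennas}

Theorem~\ref{thm:formula} tells us how many users make up for the delay, and how many antennas make up for the overload.

\begin{corollary}
Let $K\to\infty$ with $2\leq M=M(K)\leq K$.
\begin{enumerate}
\item $\Dof(M,K)/M\to1$ if and only if $K/(M\ln M)\to\infty$. In particular, this holds for every fixed $M$.
\item $\Dof(M,K)/\Dof(K,K)\to1$ if and only if $K/M=o(\ln K)$.
\end{enumerate}
\end{corollary}
\begin{IEEEproof}
Statement 1) is immediate from \eqref{eq:asymp}. For 2), put $x:=K/M$. By \eqref{eq:formula}, $K/\Dof(M,K)=\ln K+x-\ln x+O(1)$, while $K/\Dof(K,K)=\ln K+O(1)$. It remains to note that $x/2\leq x-\ln x\leq x$.
\end{IEEEproof}

The following values, rounded to two decimals, compare the ceiling of the general scheme in \cite{MT12} with our lower bound and with the upper bound.
\begin{center}
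\begin{tabular}{rr|ccc}
$M$&$K$&$(M-1)/\ln M$&Theorem~\ref{thm:ach}&Bound \eqref{eq:upper}\\ \hline
2&18&1.44&1.80&1.89\\
4&100&2.16&3.69&3.83\\
16&1000&5.41&15.03&15.41
\end{tabular}
\end{center}

\subsection{The DoF region}

For a non-negative demand vector $d$, let
\[
\tau(d):=\inf\{T>0\mid d/T\in\mc D(M,K)\}
\]
be the normalized time needed to deliver it. By symmetry we may assume that $d_1\geq\dots\geq d_K$, and we put $\tau_0(d):=\sum_kd_k/\min\{k,M\}$.

\begin{proposition}
For $K>M$,
\[
\tau_0(d)\leq\tau(d)\leq\min\{\tau_0(d)+2d_{M+1},\;1.53\,\tau_0(d)\}.
\]
\end{proposition}
\begin{IEEEproof}
The first inequality is \eqref{eq:outer}. Let $u_j$ be the indicator vector of $\{1,\dots,j\}$ and write $d=\sum_j(d_j-d_{j+1})u_j$ with $d_{K+1}:=0$. The function $\tau$ is subadditive and positively homogeneous, and $\tau_0$ is linear. It therefore suffices to treat $d=u_j$.

For $j\leq M$, Proposition~\ref{prop:known} gives $\tau(u_j)=\tau_0(u_j)$. For $j>M$, put $x:=\eta_M-1$ and $y:=j/M-1$, so that $\tau_0(u_j)=1+x+y$. Theorem~\ref{thm:ach} for $j$ users gives $\tau(u_j)\leq\tau_0(u_j)+2$. Serving $M$ users at a time gives $\tau(u_j)\leq j\eta_M/M=\tau_0(u_j)+xy$. With $z:=\min\{2,xy\}$, the relative excess is at most
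\[
\frac{z}{1+x+y}\leq\frac{z}{1+2\sqrt z}\leq\frac2{1+2\sqrt2}<0.53.
\]
\end{IEEEproof}

\subsection{Distributed transmitters}

In the $M\times K$ X network, each antenna in \eqref{eq:channel} is a separate transmitter. It has its own message for every receiver and knows the past channel matrices, but not the messages of the other transmitters. For $M=2$, the scheme in \cite{AGK13} approaches $1/\ln2$ DoF as $K\to\infty$. The true limit is $2$, by the next result.

\begin{proposition}\label{prop:X}
For $K\geq M$, the sum DoF of the $M\times K$ X network with delayed CSIT satisfy \eqref{eq:formula} and \eqref{eq:asymp}.
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:main}.
\end{IEEEproof}

\subsection{Multiple receive antennas}

Now give each receiver $N$ antennas, so that $\bH[t]$ has $KN$ i.i.d.\ rows, and put $Q:=\lceil M/N\rceil$.

\begin{proposition}\label{prop:mimo}
For $K\geq Q$, the sum DoF of this BC satisfy
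\[
\left|\frac{MK}{\Dof}-K-(Q-1)\eta_{Q-1}\right|\leq Q-1.
\]
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:main}.
\end{IEEEproof}

\section{Open Problems}

Our bounds place the overhead $MK/\Dof(M,K)-K$ between $M(\eta_M-1)$ and $(M-1)(\eta_{M-1}+1)$, and its exact value is unknown. Theorem~\ref{thm:linear} shows that for $M=2$ and $K\geq4$, finding it requires either a new converse or a scheme that outperforms all linear ones. We do not know whether the upper bound in \eqref{eq:linear} holds for arbitrary codes.

Like other constructions based on monomials, ours approaches its DoF only at very large $\snr$ or, in the linear version, at very large length. It would be useful to know how much of the gain survives when both are limited.

\appendices

\section{Proof of Theorem~\ref{thm:transport}}\label{app:transport}

The two properties of the monomial set that we need, density and separation, are the ones used in the converse proofs of \cite{WSV15,SB16}. We derive them in a form suited to our purpose.

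\subsection{Auxiliary results}

Fix $L\geq1$. Let $\mc P_g$ be the set of polynomials in $L$ variables with integer coefficients and total degree at most $g$. The number of monomials of degree at most $g$ is $D_g:=\binom{L+g}{g}$. As $g\to\infty$,
\begin{equation}
D_g\to\infty\qquad\text{and}\qquad D_{g+1}/D_g\to1. \label{eq:growth}
\end{equation}

\begin{definition}
A point $a\in\mathbb R^L$ is regular if for all $g\geq1$ and $s>0$ there is a $c>0$ such that
\begin{equation}
|p(a)|\geq c\,\|p\|^{-(D_g-1+s)}\quad\text{for all }p\in\mc P_g\setminus\{0\}. \label{eq:dioph}
\end{equation}
\end{definition}

\begin{lemma}\label{lem:KM}
Almost all $a\in\mathbb R^L$ are regular.
\end{lemma}
\begin{IEEEproof}
Kleinbock and Margulis \cite{KM98} proved the following. Let $f_1,\dots,f_m$ be real-analytic functions on $\mathbb R^L$ such that $1,f_1,\dots,f_m$ are linearly independent over $\mathbb R$. Then, for almost all $a$ and every $s>0$, the inequality
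\[
|q_0+q_1f_1(a)+\dots+q_mf_m(a)|<\|q\|_\infty^{-m-s}
\]
has only finitely many solutions $q_0\in\mathbb Z$, $q\in\mathbb Z^m\setminus\{0\}$.

For each $g$, apply this to the $m=D_g-1$ non-constant monomials. For almost all $a$, no nonzero integer polynomial vanishes at $a$, so the finitely many exceptions can be absorbed into $c$.
\end{IEEEproof}

\begin{lemma}\label{lem:dense}
Let $a$ be regular, $g\geq1$, $\varepsilon\in(0,1)$, and $\beta>0$. For all sufficiently large real $R$ and all $x\in[-\beta,\beta]$, there is a $p\in\mc P_g$ with
\[
\|p\|\leq R^{1+\varepsilon}\quad\text{and}\quad|x-p(a)/R|\leq R^{-(D_g-1)}.
\]
\end{lemma}
\begin{IEEEproof}
Write $D:=D_g$, and let $p_1,\dots,p_D$ be the coefficients of $p$, with $p_1$ the constant term. The lattice
\[
\Lambda:=\big\{\big(R^{D-1}p(a),\,p_2/R,\dots,p_D/R\big)\ \big|\ p\in\mc P_g\big\}
\]
has covolume one. Let $\lambda_1\leq\dots\leq\lambda_D$ be its successive minima in the maximum norm. Implied constants below do not depend on $R$ or $x$.

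If a nonzero vector of $\Lambda$ has norm at most one, then $|p(a)|\leq1$ and $|p_i|\leq R$ for $i\geq2$, so that $\|p\|=O(R)$. By \eqref{eq:dioph} with $s=\varepsilon/(2D)$, its first entry has absolute value at least a constant times $R^{-s}$. Hence $1/\lambda_1=O(R^s)$. Minkowski's second theorem \cite[Ch.~VIII]{Cas59} gives $\lambda_1\cdots\lambda_D\leq1$, and therefore $\lambda_D=O(R^{\varepsilon/2})$.

By rounding coordinates with respect to $D$ linearly independent lattice vectors of norm at most $\lambda_D$, we see that every point of $\mathbb R^D$ is within $D\lambda_D/2$ of $\Lambda$. For the point $(R^Dx,0,\dots,0)$ this yields a $p$ with
\[
|x-p(a)/R|=O(R^{\varepsilon/2-D})
\]
and $|p_i|=O(R^{1+\varepsilon/2})$ for $i\geq2$. Since $p(a)=O(R)$, the same bound holds for $p_1$. The claim follows for large $R$.
\end{IEEEproof}

\subsection{Construction of the transport map}

Put $L:=2rM$. Identify $\bA$ and $\bB$ with the vectors $a,b\in\mathbb R^L$ of the real and imaginary parts of their entries, and call a matrix regular if its vector is. By Lemma~\ref{lem:KM}, almost all matrices are regular. Using \eqref{eq:growth}, choose $g\geq1$ such that
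\begin{equation}
(1+\varepsilon)(D_{g+1}+1)\leq(1+2\varepsilon)(D_g-1), \label{eq:chooseg}
\end{equation}
and set $R:=2^{\ell/(D_g-1)}$.

For real $x$, let $p_x$ minimize $|x-p(a)/R|$ over the finite set of $p\in\mc P_g$ with $\|p\|\leq R^{1+\varepsilon}$. Break ties by a fixed ordering of $\mc P_g$. Define
\[
\varphi_\ell(x+\mathrm iy;\bA,\bB):=\frac{p_x(b)+\mathrm i\,p_y(b)}{R^{1+\varepsilon}}.
\]
This function is Borel. Its real and imaginary parts are bounded by the sum of $|f(b)|$ over the monomials $f$ of degree at most $g$, which proves 1).

For 2), fix a row $k$. Let $\xi_m$ and $\zeta_m$ be the variables that correspond to the real and imaginary parts of entry $(k,m)$. Write the $m$-th entry of $U(\ell)$ as $x_m+\mathrm iy_m$, and define the random polynomials
\begin{align*}
P_1&:=\sum_{m=1}^M(\xi_mp_{x_m}-\zeta_mp_{y_m}),\\
P_2&:=\sum_{m=1}^M(\xi_mp_{y_m}+\zeta_mp_{x_m}).
\end{align*}
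They lie in $\mc P_{g+1}$ and satisfy $\|P_i\|\leq2MR^{1+\varepsilon}$. Put $S:=\bA^{(k)}U(\ell)$ and $S':=\bB^{(k)}V(\ell)$. By Lemma~\ref{lem:dense} and by the definition of $V$,
\begin{align}
S&=R^{-1}\big(P_1(a)+\mathrm iP_2(a)\big)+O(2^{-\ell}),\label{eq:S}\\
S'&=R^{-1-\varepsilon}\big(P_1(b)+\mathrm iP_2(b)\big),\label{eq:Sprime}
\end{align}
with a deterministic implied constant. Thus $[S]_\ell$ and $[S']_\ell$ both have entropy $O(1)$ given $(P_1,P_2)$.

Conversely, let $q$ be the difference of two distinct possible values of $P_i$. By \eqref{eq:dioph} with degree $g+1$ and $s=1$, and by \eqref{eq:chooseg}, both $R^{-1}|q(a)|$ and $R^{-1-\varepsilon}|q(b)|$ are at least
\[
c\,R^{-(1+\varepsilon)(D_{g+1}+1)}\geq c\,2^{-(1+2\varepsilon)\ell},
\]
where $c>0$ does not depend on $\ell$. In view of \eqref{eq:S} and \eqref{eq:Sprime}, each value of $[S]_\ell$, and each value of $[S']_\ell$, is therefore compatible with $O(2^{4\varepsilon\ell})$ pairs $(P_1,P_2)$. It follows that
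\begin{align*}
H\big([S']_\ell\mid[S]_\ell\big)&\leq H\big(P_1,P_2\mid[S]_\ell\big)+O(1)\\
&\leq4\varepsilon\ell+O(1),
\end{align*}
and likewise with $S$ and $S'$ exchanged. This proves 2).\hfill\IEEEQED

\section{Proofs of Theorems~\ref{thm:ach} and~\ref{thm:linear} and of the Extensions}\label{app:main}

\subsection{Proof of Theorem~\ref{thm:ach}}\label{sec:scheme}

For $M=1$ time sharing suffices, so let $M\geq2$ and fix $\varepsilon\in(0,1)$.

The scheme uses fixed reference matrices $\bA_1,\dots,\bA_M\in\mathbb C^{K\times M}$ and produces vectors $U\in\mathbb C^M$, called packets, at levels $p=1,\dots,M$. Of a packet of level $p$, receiver $k$ needs the $p$ numbers $\bA_1^{(k)}U,\dots,\bA_p^{(k)}U$. Stage $0$ reduces the demands of all users to a number of level-one packets that is independent of $K$. Stage $p$ replaces $p+1$ packets of level $p$ with $p$ packets of level $p+1$. Packets of level $M$ are broadcast.

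\emph{Step 1: Reference matrices.}
For $\bG\in\mathbb C^{K\times M}$, $1\leq j\leq K$, and $2\leq i\leq M$, let $\bG\langle j,i\rangle$ be $\bG$ with its $j$-th row replaced by $\bA_i^{(j)}$. For $1\leq p<M$ and $1\leq j\leq p+1$, let
\[
\bB_{p,j}:=(\bA_1;\dots;\bA_{j-1};\bA_{j+1};\dots;\bA_{p+1};\bA_j).
\]
Consider the following conditions, for all admissible indices.
\begin{itemize}
\item[(a)] $\bA_1$, $\bG\langle j,i\rangle$, $\bB_{p,j}$, and $(\bA_1;\dots;\bA_p;\bG)$ are regular.
\item[(b)] $(\bG^{(k)};\bA_2^{(k)};\dots;\bA_M^{(k)})$ is invertible.
\item[(c)] No entry of $\bG$ is zero.
\end{itemize}
The entries of each matrix in (a) and (b) are distinct coordinates of $(\bA_1,\dots,\bA_M,\bG)$. The conditions therefore hold for almost all such tuples. By Fubini's theorem we can fix $\bA_1,\dots,\bA_M$ so that they hold for almost all $\bG$. They then hold almost surely for every channel matrix $\bG=\bH[t]$.

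\emph{Step 2: One frame.}
Let $n:=M!$ and $\ell:=\lfloor\frac12\log\snr\rfloor$. The data $\bX_k$ of user $k$ consist of $n$ vectors in $\mathbb C^M$. All real and imaginary parts of all data are independent and uniform on $[0,1)$.

\emph{Stage $0$} has $n$ rounds of $K$ slots. In slot $j$ of a round, the transmitter sends a new data vector $X_j$ of user $j$. Let $\bG_j$ be the channel matrix in that slot. After the round, the transmitter computes
\begin{equation}
V_{j,i}:=\Phi(X_j;\bG_j\langle j,i\rangle,\bA_1) \label{eq:stage0}
\end{equation}
and forms the $M-1$ level-one packets $\sum_{j=1}^KV_{j,i}$, $i=2,\dots,M$.

In \emph{stage $p$}, $1\leq p<M$, the packets of level $p$ are split into groups of $p+1$. The packets $U_1,\dots,U_{p+1}$ of a group are sent in one slot each. Let $\bG_1,\dots,\bG_{p+1}$ now denote the channel matrices in these slots. The transmitter then computes
\begin{equation}
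V_j:=\Phi\big(U_j;(\bA_1;\dots;\bA_p;\bG_j),\bB_{p,j}\big) \label{eq:stagep}
\end{equation}
and forms the $p$ packets $V_j-V_{p+1}$, $j=1,\dots,p$, of level $p+1$.

In \emph{stage $M$}, each packet of level $M$ is sent in $M$ slots. In the $m$-th of these, antenna $m$ sends the $m$-th entry and the other antennas are silent.

By induction there are $n(M-1)/p$ packets of level $p$. For $p<M$ this number is divisible by $p+1$, because $p(p+1)$ divides $M!$. The number of slots in the frame is
\begin{align}
T&=nK+\sum_{p=1}^{M-1}\frac{n(M-1)}p+n(M-1)\nonumber\\
&=n\big(K+(M-1)(\eta_{M-1}+1)\big). \label{eq:length}
\end{align}

Each transmitted vector depends only on the data and on earlier channel matrices. The last argument of $\Phi$ in \eqref{eq:stage0} and \eqref{eq:stagep} is one of finitely many fixed matrices. By Theorem~\ref{thm:transport}, all transmitted vectors thus have norm at most some $\beta$ that is independent of $\ell$ and of the channel. To send $U$, we use the input $2^\ell U/(\beta\sqrt{\snr})$, which has norm at most one. After multiplying by $\beta2^{-\ell}$, receiver $k$ holds
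\begin{equation}
\bG^{(k)}U+\beta2^{-\ell}W, \label{eq:obs}
\end{equation}
where $\bG$ and $W$ are the channel matrix and the noise in that slot. Let $Z_k$ collect its $T$ observations \eqref{eq:obs}.

\emph{Step 3: What the receivers learn.}
Fix a realization of the $T$ channel matrices for which (a)--(c) hold, and regard all signals as sequences in $\ell$. Say that receiver $k$ \emph{resolves} $S$ if $\udim(S\mid Z_k)\leq C\varepsilon$, where $C$ depends only on $M$ and $K$. Lemma~\ref{lem:rules} and Theorem~\ref{thm:transport} give three rules.
\begin{itemize}
\item[R1.] It resolves its noiseless observations.
\item[R2.] It resolves tuples and fixed linear combinations of signals that it resolves.
\item[R3.] If $V=\Phi(U;\bA,\bB)$ with $\bA,\bB$ regular, then for each row $i$ it resolves $\bA^{(i)}U$ if and only if it resolves $\bB^{(i)}V$.
\end{itemize}
Rule R2 adds the constants $C$ of its premises, and R3 increases $C$ by four. The number of applications below depends only on $M$ and $K$.

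We show by downward induction on $p$ that receiver $k$ resolves $\bA_1^{(k)}U,\dots,\bA_p^{(k)}U$ for every packet $U$ of level $p$. For $p=M$ it resolves $U$ itself, by (c), R1, and R2.

Let $p<M$ and consider a group in stage $p$. By R1 the receiver resolves $\bG_i^{(k)}U_i$. Rule R3, applied to row $k$ of the last block in \eqref{eq:stagep}, shows that it resolves $\bA_i^{(k)}V_i$. By the induction hypothesis and R2, it also resolves $\bA_i^{(k)}(V_j-V_i)$ for all $i,j\leq p+1$. Adding the two, it resolves $\bA_i^{(k)}V_j$ for all $i,j\leq p+1$. Now apply R3 to row $k$ of each of the first $p$ blocks in \eqref{eq:stagep}. This shows that it resolves $\bA_1^{(k)}U_j,\dots,\bA_p^{(k)}U_j$ and completes the induction.

Next consider a round of stage $0$, and let $2\leq i\leq M$. We have just shown that receiver $k$ resolves $\sum_j\bA_1^{(k)}V_{j,i}$. For $j\neq k$, row $k$ of $\bG_j\langle j,i\rangle$ is $\bG_j^{(k)}$, so by R1 and R3 it resolves the term $\bA_1^{(k)}V_{j,i}$. By subtraction it resolves $\bA_1^{(k)}V_{k,i}$. Row $k$ of $\bG_k\langle k,i\rangle$ is $\bA_i^{(k)}$, so by R3 it resolves $\bA_i^{(k)}X_k$. It also resolves $\bG_k^{(k)}X_k$ by R1, and hence $X_k$ by (b). Collecting all rounds, we obtain
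\begin{equation}
\udim(\bX_k\mid Z_k)\leq C\varepsilon. \label{eq:resolved}
\end{equation}

\emph{Step 4: Coding across frames.}
Let $\mc H$ denote the channel matrices of the frame. Since $H([\bX_k]_\ell)=2nM\ell$, inequality \eqref{eq:resolved} gives
\[
\liminf_{\ell\to\infty}\frac{I(\bX_k;Z_k\mid\mc H=h)}{\ell}\geq2nM-C\varepsilon
\]
for almost all $h$. The data are independent of $\mc H$, and mutual information is non-negative. Fatou's lemma therefore yields
\begin{equation}
\liminf_{\snr\to\infty}\frac{I(\bX_k;Z_k,\mc H)}{\log\snr}\geq nM-\frac{C\varepsilon}2. \label{eq:fatou}
\end{equation}

At fixed $\snr$, successive frames form a memoryless channel with inputs $\bX_1,\dots,\bX_K$ and outputs $(Z_k,\mc H)$. Independent random codebooks with single-user decoding achieve the rates $I(\bX_k;Z_k,\mc H)$ per frame for all $k$ simultaneously. Dividing \eqref{eq:fatou} by \eqref{eq:length} and letting $\varepsilon\to0$ proves \eqref{eq:ach}.\hfill\IEEEQED

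\subsection{Proofs of Propositions~\ref{prop:X} and~\ref{prop:mimo}}

For the X network, \eqref{eq:upper} remains valid because cooperation among the transmitters can only help. Every operation in Step 2 acts entry by entry, so antenna $m$ needs only the $m$-th entries of the data vectors. Let $\bX_{k,m}$ be the collection of these entries for user $k$.

Across frames, receiver $k$ sees a multiple-access channel with independent inputs $\bX_{k,1},\dots,\bX_{k,M}$. For any nonempty subset of $s$ of these inputs, the argument for \eqref{eq:fatou} gives mutual information at least $(ns-C\varepsilon/2-o(1))\log\snr$. By independence, conditioning on the remaining inputs cannot lower it. Each of the $MK$ messages can thus carry $n-C\varepsilon/2$ DoF per frame. The sum DoF are at least $Kd$, and Proposition~\ref{prop:X} follows as in the proof of Theorem~\ref{thm:formula}.

With $N$ receive antennas, Vaze and Varanasi \cite{VV11} proved \eqref{eq:outer} with $\min\{kN,M\}$ in the denominator. Averaging over $\sigma$ and using $M/N>Q-1$ gives
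\begin{align*}
\frac{MK}{\Dof}&\geq K-(Q-1)+\frac MN\eta_{Q-1}\\
&\geq K+(Q-1)(\eta_{Q-1}-1).
\end{align*}

For achievability, time sharing covers $Q=1$. For $Q\geq2$, use reference matrices $\bA_1,\dots,\bA_Q\in\mathbb C^{KN\times M}$, let $n:=Q!$, and read the superscript $(k)$ as the block of $N$ rows that belongs to receiver $k$. Stage $0$ forms $Q-1$ packets per round. Condition (b) now says that the $QN\times M$ matrix $(\bG^{(k)};\bA_2^{(k)};\dots;\bA_Q^{(k)})$ has rank $M$. Stages $1,\dots,Q-1$ are unchanged. A packet of level $Q$ is sent in $Q$ slots with at most $N$ active antennas each, and (c) says that any $N$ columns of $\bG^{(k)}$ are linearly independent.

Steps 3 and 4 apply as before, and the frame has $n(K+(Q-1)(\eta_{Q-1}+1))$ slots. This proves Proposition~\ref{prop:mimo}.\hfill\IEEEQED

\subsection{Proof of Theorem~\ref{thm:linear}: Lower bound}

We keep the scheme of Appendix~\ref{sec:scheme} and realize the transport by interpolation. Replace each slot by $\nu$ slots, and each vector or matrix by a $\nu$-tuple of vectors or matrices. Products are taken slot by slot.

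List the monomials $f_1,f_2,\dots$ in the complex entries $\xi_{k,m}$ of an $r\times M$ matrix in order of non-decreasing degree. Call a tuple $\bA=(\bA[1],\dots,\bA[\nu])$ regular if the matrix $(f_i(\bA[t]))_{t,i\leq\nu}$ is invertible. Its determinant is a nonzero polynomial, because the $f_i$ are linearly independent functions. Almost all tuples are thus regular, and Step 1 carries over.

Let $\bA,\bB$ be regular, and let $U$ be a tuple of vectors with entries $U_m[t]$. Let $P_m$ be the unique element of the span of $f_1,\dots,f_\nu$ with $P_m(\bA[t])=U_m[t]$ for all $t$. Define $V=\Phi(U;\bA,\bB)$ by $V_m[t]:=P_m(\bB[t])$. This map is linear in $U$.

The tuples $\bA^{(k)}U$ and $\bB^{(k)}V$ list the values of the same polynomial $P=\sum_m\xi_{k,m}P_m$ at the points $\bA[t]$ and $\bB[t]$, respectively. Let $g$ be the degree of $f_\nu$, and take $L=rM$ in the definition of $D_g$. Both evaluation maps send the space of polynomials of degree at most $g+1$ onto $\mathbb C^\nu$. Their kernels have dimension $D_{g+1}-\nu$. As $\nu>D_{g-1}$, this is at most $\varepsilon\nu$ for large $\nu$, by \eqref{eq:growth}. Each of the two tuples is therefore a linear function of the other one and of at most $\varepsilon\nu$ further linear forms in $U$.

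Now say that a receiver resolves $S$ if $S$ is a linear function of its noiseless observations and of at most $C\varepsilon\nu$ further linear forms in the data. Rules R1--R3 hold, so by Step 3 each receiver resolves its own data. After the frame, the transmitter knows the missing forms and sends them one per slot. The resulting linear scheme delivers $\nu nM$ symbols per user in at most $\nu(T+KC\varepsilon)$ slots. Letting $\varepsilon\to0$ gives $\Dof_{\rm lin}(M,K)\geq Kd$.\hfill\IEEEQED

\subsection{Proof of Theorem~\ref{thm:linear}: Upper bound}

Let $M=2$ and $K\geq4$. Running a scheme once for each cyclic shift of the users, we may assume that every user has $m$ symbols. Let $n$ be the length and put
\[
\delta:=2n-(K+1)m.
\]
The upper bound in \eqref{eq:linear} is equivalent to $m\leq200\,\delta$. The idea is that, for small $\delta$, most data must first become available in slots whose interference three receivers can cancel. Preparing such slots has a cost, which is also measured by $\delta$.

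Let $\mc W_k$ be the $m$-dimensional space of linear forms in the data of user $k$. Let $\mc E=\mc E_1\oplus\dots\oplus\mc E_n$, where each $\mc E_t=\mathbb C^2$ consists of row vectors, and write $\mc E_{\leq t}$ for the sum of the first $t$ summands. Define
\[
\pi\colon\mc E\to\mc W_1\oplus\dots\oplus\mc W_K,\qquad\pi(e):=\sum_te_tX[t].
\]
The restriction of $\pi$ to $\mc E_{\leq t}$ is determined by the channel before slot $t$. Put $\mc T_t:=\pi(\mc E_{\leq t})$ and $r_t:=\dim\mc T_t-\dim\mc T_{t-1}\leq2$. Write $h_{k,t}:=\bH^{(k)}[t]$, and let $\mc L_k\subseteq\mc E$ be the direct sum of the $n$ lines $\mathbb Ch_{k,t}\subseteq\mc E_t$.

We discard finitely many null events as we go. In particular, any two rows of $\bH[t]$ are linearly independent. Decodability means that $\mc W_k\subseteq\pi(\mc L_k)$ for all $k$. Hence $\pi$ is onto, its kernel $\mc N$ has dimension $2n-Km$, and
\[
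\mc F_k:=\mc L_k+\mc N\supseteq\pi^{-1}(\mc W_k).
\]

\emph{Step 1: Clean slots.}
Call slot $t$ \emph{clean for $k$} if
\[
\pi(\mc E_t)\subseteq\mc W_k+\pi(\mc L_k\cap\mc E_{\leq t-1}).
\]
A clean slot does not enlarge the space on the right. Any other slot almost surely enlarges it by one dimension. The dimension of this space starts at $m$ and ends at $\dim\pi(\mc L_k)\leq n$, so at least $m$ slots are clean for $k$.

Let $\mc B_k$ be the sum of $\mc L_k$ and of all $\mc E_t$ with $t$ clean for $k$. Then $\mc B_k\subseteq\mc F_k$ and $\dim\mc B_k\geq n+m$, while $\dim\mc F_k\leq3n-Km$. Therefore
\begin{equation}
\dim(\mc F_k/\mc B_k)\leq\delta. \label{eq:codim}
\end{equation}

\emph{Step 2: Mixed slots.}
For distinct users $a,b,c$, let $\mc S$ be the set of slots that are clean for $a$ but for neither $b$ nor $c$. By \eqref{eq:codim}, $\mc N\cap\mc B_b\cap\mc B_c$ has codimension at most $2\delta$ in $\mc N$. Its elements vanish in the slots of $\mc S$, since there they are multiples of both $h_{b,t}$ and $h_{c,t}$. The projection of $\mc F_a=\mc L_a+\mc N$ onto these slots thus has dimension at most $|\mc S|+2\delta$. It also has dimension $2|\mc S|$, because $\mc B_a\subseteq\mc F_a$. Hence $|\mc S|\leq2\delta$.

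From now on consider only the users $1,2,3,4$. Call a slot \emph{mixed} if it is clean for exactly one or two of them, and \emph{dirty} if it is clean for none. There are twelve choices of $(a,\{b,c\})$, and each mixed slot lies in at least two of the corresponding sets $\mc S$. So at most $12\delta$ slots are mixed. Using the three choices with $a=1$, at most $6\delta$ of them are clean for user $1$.

\emph{Step 3: Slots that are clean for three users.}
Fix three of the four users, $a,b,c$, and put
\[
\mc J_t:=\bigcap_{k\in\{a,b,c\}}(\mc W_k+\mc T_t),\qquad j_t:=\dim(\mc J_t/\mc T_t).
\]
Then $j_0=0$, $j_t\geq0$, and $j_t-j_{t-1}\leq3r_t-r_t\leq4$.

Suppose that slot $t$ is clean for two of the three, say $b$ and $c$. The space $\mc U:=(\mc W_b+\mc T_{t-1})\cap(\mc W_c+\mc T_{t-1})$ then contains $\mc T_t$. By the modular law,
\[
\mc J_t=(\mc W_a\cap\mc U)+\mc T_t=\mc J_{t-1}+\mc T_t,
\]
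so that $j_t\leq j_{t-1}$. If the slot is clean for all three, then $\mc J_t=\mc J_{t-1}$ and $j_t=j_{t-1}-r_t$. In particular, $j_t$ can increase only in mixed or dirty slots.

Suppose that $j_t>j_{t-1}$ in a dirty slot. Then $\mc J_t\neq\mc J_{t-1}+\mc T_t$, so there are $w_k\in\mc W_k$ and $e,e'\in\mc E_{\leq t}$ with
\[
w_a-w_b=\pi(e),\quad w_a-w_c=\pi(e'),\quad w_a\notin\mc J_{t-1}.
\]
The last property forces $(e_t,e'_t)\neq(0,0)$. All these objects can be chosen from the channel before slot $t$. For each dirty slot $s$, define
\[
\psi_s(e,e'):=\frac{\det(e_s;h_{b,s})}{\det(h_{a,s};h_{b,s})}-\frac{\det(e'_s;h_{c,s})}{\det(h_{a,s};h_{c,s})}.
\]
If $e_t\neq0$, the first term of $\psi_t(e,e')$ is a non-constant function of $h_{b,t}$ for almost all $h_{a,t}$, and the second term does not involve $h_{b,t}$. The case $e'_t\neq0$ is symmetric. Hence $\psi_t(e,e')\neq0$ almost surely, whereas $\psi_s(e,e')=0$ for $s>t$. The vectors $\psi(e,e')=(\psi_s(e,e'))_s$ that arise from different slots $t$ are thus linearly independent.

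Choose $f_a$ with $\pi(f_a)=w_a$, and put $f_b:=f_a-e$ and $f_c:=f_a-e'$. Then $f_k\in\pi^{-1}(\mc W_k)\subseteq\mc F_k$, so the vectors above lie in the image of the linear map
\[
(f_a,f_b,f_c)\mapsto\psi(f_a-f_b,f_a-f_c)
\]
on $\mc F_a\times\mc F_b\times\mc F_c$. This map vanishes on $\mc B_a\times\mc B_b\times\mc B_c$. Indeed, in a dirty slot $s$ each $f_k$ then has a component $\alpha_kh_{k,s}$, and both terms of $\psi_s$ equal $\alpha_a$. By \eqref{eq:codim} the map has rank at most $3\delta$.

Consequently $j_t$ increases in at most $3\delta$ dirty slots, and its total increase is at most $4(12\delta+3\delta)$. Since $j_0=0$ and $j_n\geq0$, we obtain
\begin{equation}
\sum_{t\text{ clean for }a,b,c}r_t\leq60\,\delta. \label{eq:triple}
\end{equation}

\emph{Step 4: Counting the symbols of user $1$.}
Let $\rho_t:=\dim(\mc W_1\cap\mc T_t)-\dim(\mc W_1\cap\mc T_{t-1})$. Then $0\leq\rho_t\leq r_t\leq2$ and $\sum_t\rho_t=m$.

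If $\rho_t>0$, there is an $e\in\pi^{-1}(\mc W_1)\cap\mc E_{\leq t}$ with $e_t\neq0$, chosen from the channel before slot $t$. Almost surely $\det(e_t;h_{1,t})\neq0$. For slots $s$ that are not clean for user $1$, the forms $e\mapsto\det(e_s;h_{1,s})$ vanish on $\mc B_1$. By the same triangularity as before, the vectors $e$ that belong to such slots are linearly independent in $\mc F_1/\mc B_1$. Thus $\rho_t>0$ in at most $\delta$ slots that are not clean for user $1$.

A slot that is clean for user $1$ is either mixed or clean for one of the three triples containing user $1$. Step 2 and \eqref{eq:triple} now give
\[
m\leq2\delta+2\cdot6\delta+3\cdot60\,\delta\leq200\,\delta,
\]
as required.\hfill\IEEEQED

\begin{thebibliography}{99}

\bibitem{MT12}
M.~A. Maddah-Ali and D.~Tse, ``Completely stale transmitter channel state information is still very useful,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~7, pp. 4418--4431, 2012.

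\bibitem{VV11}
C.~S. Vaze and M.~K. Varanasi, ``The degrees of freedom regions of two-user and certain three-user MIMO broadcast channels with delayed CSIT,'' arXiv:1101.0306, 2011.

\bibitem{AGK11}
M.~J. Abdoli, A.~Ghasemi, and A.~K. Khandani, ``On the degrees of freedom of three-user MIMO broadcast channel with delayed CSIT,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2011.

\bibitem{MJS12}
H.~Maleki, S.~A. Jafar, and S.~Shamai~(Shitz), ``Retrospective interference alignment over interference networks,'' \emph{IEEE J. Sel. Topics Signal Process.}, vol.~6, no.~3, pp. 228--240, 2012.

\bibitem{AGK13}
M.~J. Abdoli, A.~Ghasemi, and A.~K. Khandani, ``On the degrees of freedom of $K$-user SISO interference and X channels with delayed CSIT,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~10, pp. 6542--6561, 2013.

\bibitem{KC13}
M.~G. Kang and W.~Choi, ``Ergodic interference alignment with delayed feedback,'' \emph{IEEE Signal Process. Lett.}, vol.~20, no.~5, pp. 511--514, 2013.

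\bibitem{CSG17}
D.~Castanheira, A.~Silva, and A.~Gameiro, ``Retrospective interference alignment: Degrees of freedom scaling with distributed transmitters,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~3, 2017.

\bibitem{WSV15}
Y.~Wu, S.~Shamai~(Shitz), and S.~Verd\'u, ``Information dimension and the degrees of freedom of the interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~1, pp. 256--279, 2015.

\bibitem{SB16}
D.~Stotz and H.~B\"olcskei, ``Degrees of freedom in vector interference channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~7, 2016; arXiv:1210.2259.

\bibitem{CJ08}
V.~R. Cadambe and S.~A. Jafar, ``Interference alignment and degrees of freedom of the $K$-user interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~8, pp. 3425--3441, 2008.

\bibitem{MGMK14}
A.~S. Motahari, S.~Oveis-Gharan, M.~A. Maddah-Ali, and A.~K. Khandani, ``Real interference alignment: Exploiting the potential of single antenna systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~8, pp. 4799--4810, 2014.

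\bibitem{SA14}
I.~Shomorony and A.~S. Avestimehr, ``Degrees of freedom of two-hop wireless networks: Everyone gets the entire cake,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~5, pp. 2417--2431, 2014.

\bibitem{NGJV12}
B.~Nazer, M.~Gastpar, S.~A. Jafar, and S.~Vishwanath, ``Ergodic interference alignment,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~10, pp. 6355--6371, 2012.

\bibitem{YJ24}
Y.~Yao and S.~A. Jafar, ``On the generic capacity of $K$-user symmetric linear computation broadcast,'' \emph{IEEE Trans. Inf. Theory}, vol.~70, 2024.

\bibitem{Ren59}
A.~R\'enyi, ``On the dimension and entropy of probability distributions,'' \emph{Acta Math. Acad. Sci. Hungar.}, vol.~10, 1959.

\bibitem{KM98}
D.~Y. Kleinbock and G.~A. Margulis, ``Flows on homogeneous spaces and Diophantine approximation on manifolds,'' \emph{Ann. of Math.}, vol.~148, no.~1, pp. 339--360, 1998.

\bibitem{Cas59}
J.~W.~S. Cassels, \emph{An Introduction to the Geometry of Numbers}. Berlin: Springer, 1959.

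\end{thebibliography}
\end{document}
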